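\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\prech}{\prec_{\mathsf h}}
\newcommand{\precv}{\prec_{\mathsf v}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Pl}{\mathrm{Pl}}

\title[A short proof of the Kerov conjecture]
{Macdonald-positive specializations and corners of Young diagrams:
A short proof of the Kerov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matveev's theorem, conjectured by Kerov, which lists
the real specializations of the algebra of symmetric functions that are
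non-negative on all Macdonald functions, for arbitrary $-1<q,t<1$. The main step
is an estimate for the number of corners of a random Young diagram.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From the Edrei--Thoma theorem to the Kerov conjecture}
We begin with the classical result out of which the problem grew. Let $a_0=1$
and $a_n=0$ for $n<0$. Real numbers $a_1,a_2,\dots$ form a \emph{P\'olya
frequency sequence} if the Toeplitz matrix $(a_{j-i})_{i,j\ge1}$ has no negative
minor. The following description of these sequences was predicted by
I.J.~Schoenberg.

\begin{proposition}[Edrei--Thoma theorem]\label{ET}
The P\'olya frequency sequences are exactly those with
\[
\sum_{n\ge0}a_nz^n=e^{\gamma z}\prod_{i\ge1}\frac{1+\beta_iz}{1-\alpha_iz},
\]
where $\gamma\ge0$ and $(\alpha_i)$, $(\beta_i)$ are non-negative summable
sequences.
\end{proposition}

M.~Aissen, Schoenberg and A.~Whitney \cite{ASW} divided out the poles and zeroes
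of the generating function, and A.~Edrei \cite{Edr} identified the remaining
factor by means of Nevanlinna theory. E.~Thoma \cite{Th} found the result again
in his work on characters of the infinite symmetric group.

Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the algebra of symmetric functions,
where $p_k=\sum_ix_i^k$. A \emph{specialization} is a unital algebra
homomorphism $\Lambda\to\mathbb R$. If $a_n$ is viewed as the image of the
$n$-th complete symmetric function, then Proposition \ref{ET} becomes a
classification of the specializations that are non-negative on Schur functions.
Schur functions are the case $q=t$ of the Macdonald functions $Q_\la(x;q,t)$.
The next theorem was conjectured by S.V.~Kerov \cite[Sec.~7.3]{Ker} and proved
by K.~Matveev \cite[Theorem~1.4]{Mat}.

\begin{theorem}\label{main}
Let $q,t\in(-1,1)$. A specialization $\theta$ satisfies
$\theta(Q_\la(x;q,t))\ge0$ for all partitions $\la$ if and only if there are
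$\alpha_i,\beta_j,\gamma\ge0$ with $\sum_i\alpha_i+\sum_j\beta_j<\infty$ such
that
\begin{equation}\label{list}
\begin{aligned}
\theta(p_1)&=\sum_{i\ge1}\alpha_i
  +\frac{1-q}{1-t}\Bigl(\gamma+\sum_{j\ge1}\beta_j\Bigr),\\
\theta(p_k)&=\sum_{i\ge1}\alpha_i^k
  +(-1)^{k-1}\frac{1-q^k}{1-t^k}\sum_{j\ge1}\beta_j^k\qquad(k\ge2).
\end{aligned}
\end{equation}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{main}. Apart
from elementary analysis, it uses only the formulas from Macdonald's book that
are listed in section \ref{sec:mac}. In particular, it does not assume
Proposition \ref{ET}.

\subsection{Branching graphs and other applications}
Theorem \ref{main} determines the minimal boundary of the Young graph with
Macdonald multiplicities \cite[Proposition~1.6]{Mat}. Its case $q=0$ yields the
classification of ergodic central measures on infinite unitriangular matrices
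over a finite field, see \cite{GKV} and \cite[Sec.~1.2]{Mat}. The
specializations \eqref{list} are also the input for the Macdonald processes of
\cite{BC}. Recent work that builds on the theorem includes \cite{CO}, \cite{GY},
and V.~Gorin's law of large numbers \cite{Go}, which for $0\le q,t<1$ relates
the parameters in \eqref{list} to the growth of rows and columns of random Young
diagrams.

\subsection{Known cases and proofs}
In the Schur case, proofs that avoid Nevanlinna theory were obtained from
asymptotics of characters \cite{VK}, from representation theory \cite{Ok}, and
from stochastic monotonicity \cite{BuG}. Analogues of Theorem \ref{main} on the
boundary of the parameter square are known for monomial functions \cite{Kin},
Schur's $Q$-functions \cite{Naz}, and Jack functions \cite{KOO}.

For general $(q,t)$ the only earlier proof we know of is that of \cite{Mat}. Its
first half removes poles from the series $\sum_n\theta(g_n)z^n$, where
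$g_n=Q_{(n)}$. This requires a convergence theorem for the ratios
$\theta(g_{n+1})/\theta(g_n)$ and a limit of transition matrices computed
through sums over tableaux. Its second half shows that boxes added to a suitable
diagram tend to lie far apart, and deduces a cancellation between two Pieri
expansions. This ``diffusivity'' is established with the help of an algorithm
that compresses tableaux with paired entries into standard tableaux.

\subsection{Synopsis of the proof}
We keep the division into two parts that comes from \cite{ASW}, \cite{Edr} and
\cite{Mat}. Let $e_n$ be the elementary symmetric functions, and for a
specialization $\theta$ put
\[
G_\theta(z)=\sum_{n\ge0}\theta(g_n)z^n,\qquad
E_\theta(z)=\sum_{n\ge0}\theta(e_n)z^n .
\]
The first part (section \ref{sec:one}) reduces Theorem \ref{main} to the
following statement, which is also the intermediate step in \cite{Mat}.

\begin{theorem}\label{reduced}
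Let $q,t\in(-1,1)$, and let $\tau$ be a specialization with $\tau(Q_\la)\ge0$
for all $\la$. If $G_\tau$ and $E_\tau$ are entire, then $\tau(p_k)=0$ for every
$k\ge2$.
\end{theorem}

For the reduction we borrow Matveev's idea that a specialization with one pole
removed can be read off from diagrams with a long first row. We take the limit
in the sense of Abel, however. Then no information about the ratios
$\theta(g_{n+1})/\theta(g_n)$ is needed, and the Pieri formula turns directly
into the branching formula.

The second part (section \ref{sec:two}) proves Theorem \ref{reduced} and
contains the main new argument. Choose a partition $\la$ of arbitrary size with
probability proportional to $\tau(Q_\la)R^{|\la|}$. Up to factors exponential in
$k$, the Pieri formula says that $\tau(g_k)R^k$ is the mean number of ways to
remove a horizontal strip of $k$ boxes from $\la$, and that $(\tau(g_1)R)^k$ is
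the mean number of ways to remove $k$ boxes one at a time. As $R\to\infty$, only
strips consisting of $k$ corners contribute at order $R^k$, and each of these
can be removed in $k!$ orders. Hence $\tau(g_k)\le K^k/k!$ for a constant $K$.
Since $G_\tau$ is easily seen to have no zeroes, it is an exponential. This
count replaces the entire diffusivity argument, and it needs only a crude bound
on the Pieri coefficients.

\section{Macdonald functions}\label{sec:mac}

This section collects what we need from \cite[Ch.~VI]{Mac}. Throughout,
$q,t\in(-1,1)$ are fixed. We identify a partition $\la$ with its Young diagram,
and write $|\la|$ for its size and $\la'$ for its conjugate. A \emph{corner} of
$\la$ is a box $(i,\la_i)$ with $\la_i>\la_{i+1}$. For $\mu\subset\la$ we write
$\mu\prech\la$ if $\la/\mu$ is a horizontal strip (no two boxes in one column),
and $\mu\precv\la$ if it is a vertical strip (no two boxes in one row). Empty
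strips are allowed. Thus
\begin{equation}\label{interlace}
\mu\prech\la\quad\Longleftrightarrow\quad
\la_1\ge\mu_1\ge\la_2\ge\mu_2\ge\cdots .
\end{equation}

For a box $s=(i,j)\in\la$ with arm length $a=\la_i-j$ and leg length
$l=\la'_j-i$, let
\[
b_\la(s)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}>0,
\]
and let $b_\la(s)=1$ for $s\notin\la$. Let $\Row(\la/\mu)$ and $\Col(\la/\mu)$
be the unions of the rows and of the columns that meet $\la/\mu$. Define
\begin{gather*}
\psi_{\la/\mu}=\prod_{s\in\Row(\la/\mu)\setminus\Col(\la/\mu)}
   \frac{b_\mu(s)}{b_\la(s)},\qquad
\phi_{\la/\mu}=\prod_{s\in\Col(\la/\mu)}\frac{b_\la(s)}{b_\mu(s)}
   \qquad(\mu\prech\la),\\
\phi'_{\la/\mu}=\prod_{s\in\Row(\la/\mu)}\frac{b_\mu(s)}{b_\la(s)}
   \qquad(\mu\precv\la).
\end{gather*}
The Macdonald functions $P_\la$ form a basis of $\Lambda$, with $P_\la$
homogeneous of degree $|\la|$, and $Q_\la=P_\la\prod_sb_\la(s)$. One has
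$Q_\emptyset=1$, $Q_{(n)}=g_n$ and $P_{(1^n)}=e_n$. We use four standard facts.

\smallskip
\noindent\emph{Generating series} \cite[I.2, VI.2]{Mac}:
\begin{equation}\label{exp}
\sum_{n\ge0}g_nz^n=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\,\frac{p_kz^k}{k},
\qquad
\sum_{n\ge0}e_n(-z)^n=\exp\Bigl(-\sum_{k\ge1}\frac{p_kz^k}{k}\Bigr).
\end{equation}
\emph{Pieri formulas} \cite[VI.(6.24)]{Mac}:
\begin{equation}\label{pieri}
g_nQ_\mu=\sum_{\substack{\la:\ \mu\prech\la\\|\la|=|\mu|+n}}
   \psi_{\la/\mu}Q_\la,\qquad
e_nQ_\mu=\sum_{\substack{\la:\ \mu\precv\la\\|\la|=|\mu|+n}}
   \phi'_{\la/\mu}Q_\la .
\end{equation}
\emph{Branching formula} \cite[VI.7]{Mac}:
\begin{equation}\label{branch}
Q_\mu(\alpha,x_1,x_2,\dots)=\sum_{\nu:\ \nu\prech\mu}
   \phi_{\mu/\nu}\,\alpha^{|\mu|-|\nu|}\,Q_\nu(x_1,x_2,\dots).
\end{equation}
\emph{Duality} \cite[VI.(5.1)]{Mac}: the automorphism $\omega_{t,q}$ of
$\Lambda$ given by $p_k\mapsto(-1)^{k-1}\frac{1-t^k}{1-q^k}p_k$ satisfies
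\begin{equation}\label{dual}
\omega_{t,q}\,Q_\la(x;t,q)=P_{\la'}(x;q,t).
\end{equation}

We also need a simple bound, which is essentially \cite[Lemma~4.2]{Mat}. We
include its proof.

\begin{lemma}\label{bound}
There is $C=C(q,t)\ge1$ such that the coefficients $\psi_{\la/\mu}$ and
$\phi'_{\la/\mu}$ lie in $[C^{-r},C^r]$ whenever the strip $\la/\mu$ meets at
most $r$ rows. In particular, this holds for $r=|\la|-|\mu|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $\rho=\max(|q|,|t|)$ and $D=\prod_{n\ge1}\frac{1+\rho^n}{1-\rho^n}<\infty$.
If $s$ has arm length $a$, then the numerator and the denominator of $b_\la(s)$
are within $\rho^{a+1}$ of $1$. Boxes in one row have distinct arm lengths, so
the product of $b_\la(s)$ over any set of boxes in one row lies in $[D^{-1},D]$.
Each row meeting $\la/\mu$ contributes a quotient of two such products, and we
may take $C=D^2$.
\end{proof}

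\section{Positive specializations}\label{sec:spec}

Call a specialization \emph{positive}, or \emph{$(q,t)$-positive}, if it is
non-negative on all $Q_\la$, or equivalently on all $P_\la$. Specializations
form an abelian group under the addition
$(\theta+\theta')(p_k)=\theta(p_k)+\theta'(p_k)$. Convergence of specializations
means convergence on each $p_k$, hence on each element of $\Lambda$. Limits of
positive specializations are positive. For $\alpha,\beta,\gamma\ge0$ define
specializations $A_\alpha$, $B_\beta$ and $\Pl_\gamma$ by
\[
A_\alpha(p_k)=\alpha^k,\qquad
B_\beta(p_k)=(-1)^{k-1}\frac{1-q^k}{1-t^k}\beta^k,\qquad
\Pl_\gamma(p_k)=\frac{1-q}{1-t}\,\gamma\,\mathbf 1_{k=1}.
\]
We call $A_\alpha$ and $B_\beta$ \emph{atoms}, of \emph{sizes} $\alpha$ and
$\beta$. A series of atoms with summable sizes converges, and \eqref{list} says
that
\begin{equation}\label{decomp}
\theta=\Pl_\gamma+\sum_iA_{\alpha_i}+\sum_jB_{\beta_j}.
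\end{equation}

By \eqref{branch}, every specialization $\eta$, positive or not, satisfies
\begin{equation}\label{add}
(\eta+A_\alpha)(Q_\mu)=\sum_{\nu:\ \nu\prech\mu}
   \phi_{\mu/\nu}\,\alpha^{|\mu|-|\nu|}\,\eta(Q_\nu).
\end{equation}
To pass between the two kinds of atoms, put $\theta^*=\theta\circ\omega_{t,q}$.
The map $\theta\mapsto\theta^*$ is additive. By \eqref{dual}, $\theta$ is
$(q,t)$-positive if and only if $\theta^*$ is $(t,q)$-positive. Moreover,
\begin{equation}\label{star}
(B_\beta)^*=A_\beta,\qquad\theta^*\bigl(g_n(x;t,q)\bigr)=\theta(e_n).
\end{equation}
The next proposition contains the well-known ``if'' part of Theorem \ref{main}.

\begin{proposition}\label{easy}
Adding a series of atoms with summable sizes to a positive specialization gives
a positive specialization. All specializations \eqref{decomp} are positive.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{easy}]
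Let $\eta$ be positive. Then $\eta+A_\alpha$ is positive by \eqref{add}. The
same fact for the parameters $(t,q)$, applied to
$(\eta+B_\beta)^*=\eta^*+A_\beta$, shows that $\eta+B_\beta$ is positive. The
first claim follows by iterating and taking a limit. The zero element of the
group vanishes on $Q_\la$ for $\la\ne\emptyset$, so it is positive. Hence so is
the sum of $n$ copies of $B_{\gamma/n}$, which tends to $\Pl_\gamma$ as
$n\to\infty$. The second claim now follows from the first.
\end{proof}

\section{Proof. Part I: Pole removal by Abel summation}\label{sec:one}

In this section we deduce Theorem \ref{main} from Theorem \ref{reduced}. For
$N\ge\nu_1$ write $(N,\nu)$ for the partition $(N,\nu_1,\nu_2,\dots)$. By
\eqref{interlace}, the partitions $\la$ with $\mu\prech\la$ are exactly the
$(N,\nu)$ with $N\ge\mu_1$ and $\nu\prech\mu$. We first observe that, as the
first row grows, the Pieri coefficients become the branching coefficients.

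\begin{lemma}\label{limit}
If $\nu\prech\mu$, then $\psi_{(N,\nu)/\mu}\to\phi_{\mu/\nu}$ as $N\to\infty$.
Also, $\psi_{(N,\mu)/\mu}=1$ for all $N\ge\mu_1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{limit}]
Let $\la=(N,\nu)$ with $N\ge\mu_1$. If neither the row nor the column of a box
$s$ meets $\la/\mu$, then $b_\mu(s)=b_\la(s)$. So $\psi_{\la/\mu}$ is the
product of $b_\mu(s)/b_\la(s)$ over all boxes in those columns $j\le N$ that do
not meet $\la/\mu$. For $j\le N$ we have
$\nu'_j\le\mu'_j\le\la'_j=\nu'_j+1$, so these are exactly the columns that meet
$\mu/\nu$. Let $J$ be the set of their indices; it does not depend on $N$. Since
$b_\la(i+1,j)=b_\nu(i,j)$ for $i\ge1$, we obtain
\[
\psi_{\la/\mu}=\phi_{\mu/\nu}\prod_{j\in J}b_\la(1,j)^{-1}.
\]
The box $(1,j)$ has arm length $N-j$, so $b_\la(1,j)\to1$ as $N\to\infty$. If
$\nu=\mu$, then $J$ is empty and $\phi_{\mu/\mu}=1$.
\end{proof}

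\begin{lemma}[Pole removal]\label{pole}
Let $\theta$ be positive. If $G_\theta$ is not entire, then $\theta-A_\alpha$ is
positive for some $\alpha>0$. If $E_\theta$ is not entire, then $\theta-B_\beta$
is positive for some $\beta>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{pole}]
By \eqref{star}, the second claim is the first one for $\theta^*$ and the
parameters $(t,q)$. So suppose that $G=G_\theta$ is not entire.

Keeping only the one-row term in the Pieri expansion of $g_ng_m$ and using Lemma
\ref{bound} with $r=1$, we get $\theta(g_{m+n})\le C\theta(g_m)\theta(g_n)$.
Thus the numbers $u_n=C\theta(g_n)\ge0$ satisfy $u_{m+n}\le u_mu_n$. By Fekete's
lemma, $u_n^{1/n}$ converges to $\alpha:=\inf_{n\ge1}u_n^{1/n}<\infty$. Since
$G$ is not entire, $\alpha>0$. The radius of convergence of $G$ is $1/\alpha$,
and $\theta(g_n)\ge\alpha^n/C$ for all $n$. Therefore
\begin{equation}\label{blowup}
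G(z)\to\infty\qquad\text{as }z\uparrow1/\alpha .
\end{equation}

Let $\eta=\theta-A_\alpha$ and
$F_\mu(z)=\sum_{N\ge\mu_1}\theta(Q_{(N,\mu)})z^N$. The coefficients of $F_\mu$
are non-negative, so the positivity of $\eta$ will follow once we show that
\begin{equation}\label{abel}
\lim_{z\uparrow1/\alpha}\frac{F_\mu(z)}{G(z)}=\eta(Q_\mu)
\qquad\text{for every partition }\mu .
\end{equation}
For $0<z<1/\alpha$ the Pieri formula gives
\begin{equation}\label{summed}
\theta(Q_\mu)\,G(z)=\sum_{\nu:\ \nu\prech\mu}z^{|\nu|-|\mu|}S_\nu(z),
\qquad
S_\nu(z):=\sum_{N\ge\mu_1}\psi_{(N,\nu)/\mu}\,\theta(Q_{(N,\nu)})\,z^N .
\end{equation}
All terms are non-negative, so every $S_\nu(z)$ is finite. By Lemma \ref{limit},
$S_\mu=F_\mu$; in particular $F_\mu(z)$ is finite.

We prove \eqref{abel} by induction on $|\mu|$, starting from $F_\emptyset=G$.
Let $\nu\prech\mu$ with $\nu\ne\mu$. By Lemma \ref{limit}, for each $\epsilon>0$
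there is a constant $K_\epsilon$, accounting for finitely many initial terms,
such that
\[
\bigl|S_\nu(z)-\phi_{\mu/\nu}F_\nu(z)\bigr|\le\epsilon F_\nu(z)+K_\epsilon
\qquad(0<z<1/\alpha).
\]
By \eqref{blowup} and the induction hypothesis, it follows that
$S_\nu(z)/G(z)\to\phi_{\mu/\nu}\,\eta(Q_\nu)$. Dividing \eqref{summed} by $G(z)$
we therefore get
\[
\lim_{z\uparrow1/\alpha}\frac{F_\mu(z)}{G(z)}
=\theta(Q_\mu)-\sum_{\nu\prech\mu,\ \nu\ne\mu}
   \phi_{\mu/\nu}\,\alpha^{|\mu|-|\nu|}\,\eta(Q_\nu).
\]
Since $\theta=\eta+A_\alpha$, the right-hand side equals $\eta(Q_\mu)$ by
\eqref{add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{easy}, it remains to show that every positive
$\theta$ has the form \eqref{decomp}. Call an atom $\sigma$ \emph{removable}
from a positive specialization $\eta$ if $\eta-\sigma$ is positive. An atom of
size $0$ is always removable. Since $p_1=P_{(1)}$, a removable atom satisfies
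$\sigma(p_1)\le\eta(p_1)$. Also, $\sigma(p_1)$ is at least
$\min\bigl(1,\frac{1-q}{1-t}\bigr)$ times the size of $\sigma$. So the supremum
$M(\eta)$ of the sizes of the atoms removable from $\eta$ is finite.

Put $\theta_0=\theta$. Given $\theta_n$, choose an atom $\sigma_n$ of size at
least $M(\theta_n)/2$ that is removable from $\theta_n$, and put
$\theta_{n+1}=\theta_n-\sigma_n$. All $\theta_n$ are positive, so
$\sum_n\sigma_n(p_1)\le\theta(p_1)$, and the sizes of the $\sigma_n$ are
summable. Consequently $M(\theta_n)\to0$, and $\theta_n$ converges to the
positive specialization $\tau=\theta-\sum_n\sigma_n$.

Suppose that an atom $\sigma$ is removable from $\tau$. By Proposition
\ref{easy},
\[
\theta_n-\sigma=(\tau-\sigma)+\sum_{m\ge n}\sigma_m
\]
is positive for every $n$. So the size of $\sigma$ is at most $M(\theta_n)$ for
every $n$, and is therefore $0$. By Lemma \ref{pole}, both $G_\tau$ and $E_\tau$
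are entire. Theorem \ref{reduced}, proved in the next section, now gives
$\tau=\Pl_\gamma$ with $\gamma=\tau(g_1)\ge0$. Hence
$\theta=\Pl_\gamma+\sum_n\sigma_n$, which is of the form \eqref{decomp}.
\end{proof}

\section{Proof. Part II: Counting corners}\label{sec:two}

Throughout this section $\tau$ is a positive specialization for which $G=G_\tau$
and $E=E_\tau$ are entire, and $\gamma=\tau(g_1)$. We first derive Theorem
\ref{reduced} from the following estimate, and then prove the estimate.

\begin{lemma}\label{type}
For every $k\ge1$ we have $\tau(g_k)\le(C^2\gamma)^k/k!$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{reduced}]
Since $\frac{1-t^k}{1-q^k}-1=q^k\frac{1-t^k}{1-q^k}-t^k$, formulas \eqref{exp}
give
\[
G(z)E(-z)=G(qz)E(-tz)
\]
as power series, and hence for all $z\in\mathbb C$. So if $G(z)E(-z)$ vanishes
at $z_0$, then it also vanishes at $qz_0$ or at $tz_0$. Repeating this would
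give zeroes tending to the origin, where the function equals $1$. Thus $G$ has
no zeroes, and $G=e^h$ for an entire function $h(z)=\sum_{k\ge1}c_kz^k$. By
\eqref{exp}, $c_k=\frac{1-t^k}{k(1-q^k)}\tau(p_k)$.

Lemma \ref{type} gives $\operatorname{Re}h(z)=\log|G(z)|\le K|z|$ with
$K=C^2\gamma$. This forces $h$ to be linear, by the usual Borel--Carath\'eodory
argument: on the circle $|z|=r$ the function $Kr-\operatorname{Re}h$ is
non-negative and has mean $Kr$, so for $k\ge1$
\[
|c_k|r^k=\Bigl|\frac1\pi\int_0^{2\pi}
  \bigl(Kr-\operatorname{Re}h(re^{iy})\bigr)e^{-iky}\,dy\Bigr|\le2Kr .
\]
Letting $r\to\infty$ we get $c_k=0$, and so $\tau(p_k)=0$, for all $k\ge2$.
\end{proof}

The proof of Lemma \ref{type} uses the hypothesis that $G$ and $E$ are entire
only through the next lemma, whose proof we give afterwards.

\begin{lemma}\label{finite}
For every $R>0$ the sum $Z(R)=\sum_\la\tau(Q_\la)R^{|\la|}$ over all partitions
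is finite.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{type}]
Fix $R>0$. Let $\la$ be a random partition with distribution
$\tau(Q_\la)R^{|\la|}/Z(R)$, write $\langle\,\cdot\,\rangle$ for the
expectation, and let $m(\la)$ be the number of corners of $\la$.

Suppose that $f\in\Lambda$ is homogeneous of degree $n$ and that
$fQ_\mu=\sum_\la f_{\la\mu}Q_\la$ for all $\mu$, with $f_{\la\mu}\ge0$. Apply
$\tau$ to this expansion, multiply by $R^{|\mu|+n}/Z(R)$, and sum over all
$\mu$. As all terms are non-negative, we may exchange the two summations, which
gives
\begin{equation}\label{mean}
\tau(f)R^n=\Bigl\langle\sum_\mu f_{\la\mu}\Bigr\rangle .
\end{equation}
We use this identity twice.

First take $f=g_1^j$. By \eqref{pieri} and Lemma \ref{bound}, every way of
removing $j$ boxes from $\la$ one at a time, leaving a Young diagram at each
step, contributes at least $C^{-j}$ to $\sum_\mu f_{\la\mu}$. Any $j$ corners of
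$\la$ can be removed in any order, so there are at least $j!\binom{m(\la)}{j}$
such ways. Hence
\begin{equation}\label{moments}
\Bigl\langle\binom{m(\la)}{j}\Bigr\rangle\le\frac{(C\gamma R)^j}{j!}
\qquad(j\ge1).
\end{equation}

Now take $f=g_k$. Then $\sum_\mu f_{\la\mu}$ is at most $C^k$ times the number
of $\mu\prech\la$ with $|\la|-|\mu|=k$. By \eqref{interlace}, each row that
meets $\la/\mu$ ends in a corner of $\la$. If there are $j$ such rows, then
$\mu$ is determined by these $j$ corners together with a composition of $k$ into
$j$ positive parts. There are $\binom{k-1}{j-1}$ such compositions. Therefore
\eqref{mean} and \eqref{moments} give
\[
\tau(g_k)R^k
\le C^k\sum_{j=1}^k\binom{k-1}{j-1}\Bigl\langle\binom{m(\la)}{j}\Bigr\rangle
\le C^k\sum_{j=1}^k\binom{k-1}{j-1}\frac{(C\gamma R)^j}{j!}.
\]
Divide by $R^k$ and let $R\to\infty$. Only the term $j=k$ survives, and it
equals $(C^2\gamma)^k/k!$.
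\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
As in the proof of \cite[Lemma~5.7]{Mat}, we bound $\tau(Q_\la)$ by assembling
$\la$ from strips. By \eqref{pieri}, Lemma \ref{bound} and the positivity of
$\tau$, we have $\tau(Q_\nu)\le C^n\tau(g_n)\tau(Q_\mu)$ if $\nu/\mu$ is a
horizontal strip of $n$ boxes, and $\tau(Q_\nu)\le C^n\tau(e_n)\tau(Q_\mu)$ if
it is a vertical strip of $n$ boxes.

Let $\la$ have $d$ boxes on the main diagonal. Start from the empty diagram, and
for $i=1,\dots,d$ add first the $k_i=\la_i-i+1$ missing boxes of row $i$, and
then the $l_i=\la'_i-i$ missing boxes of column $i$. Each intermediate shape is
a Young diagram, so
\[
\tau(Q_\la)R^{|\la|}\le
\prod_{i=1}^d\tau(g_{k_i})(CR)^{k_i}\,\tau(e_{l_i})(CR)^{l_i}.
\]
The sequences $(k_i)$ and $(l_i)$ are strictly decreasing, and together they
determine $\la$. Hence
\[
Z(R)\le\prod_{n\ge0}\bigl(1+\tau(g_n)(CR)^n\bigr)\bigl(1+\tau(e_n)(CR)^n\bigr)
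\le e^{G(CR)+E(CR)}<\infty.\qedhere
\]
\end{proof}

This completes the proofs of Theorems \ref{reduced} and \ref{main}.

\begin{remark}
For $q=t$ the random partition in the proof of Lemma \ref{type} follows a
Pfaffian Schur measure, see \cite{BR}. For general $(q,t)$, closely related
measures with additional weights are the half-space Macdonald measures of
\cite{BBC}. We have not used the exact formulas available for these measures.
\end{remark}

\end{document}
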